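\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cat}[1]{\ensuremath{\mathscr{#1}}}
\newcommand{\pre}[1]{\ensuremath{\mathcal{P}(\mathscr{#1})}}
\newcommand{\Obar}{\ensuremath{\overline{\mathscr{O}}}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\colim}{colim}

\title{Homotopy theory of presheaves on a class of homotopy orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a simplicial model category is Quillen equivalent to the projective model category of small presheaves on a possibly large simplicial category if and only if it has a class of homotopy orbits. The categories of orbits that occur are, up to Dwyer--Kan equivalence, exactly those with approximate homotopy limits.
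\end{abstract}

\maketitle

\section{Introduction}

A presheaf category can be recognized from its representable objects. M.~Bunge made this precise by characterizing presheaf categories through a generating set of atoms, \cite{Bunge}. In homotopy theory the atoms are replaced by the \emph{orbits} of W.G.~Dwyer and D.~Kan, \cite{DK}. A set \cat O of orbits in a simplicial category \cat M determines a model structure on \cat M, and this structure is Quillen equivalent to the projective one on the simplicial presheaves over \cat O.

The equivariant homotopy theory of diagrams of spaces requires a proper class of orbits. E.~Dror Farjoun constructed the model structure for such a class under three axioms Q1--Q3, \cite{Farjoun}. The first two describe how the functors $\hom(O,-)$ treat cell attachments. The third asks for a uniform smallness bound on the orbits and requires \cat O to be \emph{locally small}: for each $X$, all maps from orbits to $X$ factor through a set of them. B.~Chorny and Dwyer compared this model structure with a category of small presheaves in the case of maps of spaces, \cite{CD}. Chorny proved that under Q1--Q3 it is always Quillen equivalent to the relative presheaves $\mathcal P(\cat M,\cat O)$, \cite[Theorem~3.1]{Chorny}. Recently Chorny and G.~Leoncini showed, under the same axioms, that one may use the category \pre O of small presheaves on \cat O itself, \cite{CL}.

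These hypotheses are point-set conditions, and they are only sufficient. For a \emph{set} of generators more is known, see \cite{GM, Montaruli}, and Chorny and D.~White found a necessary and sufficient condition in terms of \emph{homotopy atoms}, \cite{CW}. They leave the extension to small functors on large categories for future work.

In this paper we find the necessary and sufficient condition for classes, in the simplicial setting. Theorem~\ref{main} says that a simplicial model category \cat M is Quillen equivalent to some projective model category \pre K if and only if it has a class of \emph{homotopy orbits}. We assume neither part of Q3. We also do not assume that the fibrations and the weak equivalences of \cat M are created by the orbits, nor that \cat M is proper or cofibrantly generated in any sense. As an application we determine which large simplicial categories occur as categories of homotopy orbits.

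For a set of generators one takes \cat K to be the full subcategory on their fibrant replacements. For a class this fails. The small presheaves on that subcategory need not have equalizers, and the singular functor need not take values in small presheaves; Example~\ref{Kan} shows both. Our main tool is therefore a rectification theorem. It turns a solution set condition that holds up to homotopy into a strict one, at the cost of replacing the orbit category by a Dwyer--Kan equivalent category. The same example shows that this cost, which does not arise in \cite{Chorny, CL}, cannot be avoided. We then compare \pre K with \cat M through a comma category, so we obtain a chain of two Quillen equivalences rather than a single one.

Our model categories have all small limits and colimits, and their factorizations need not be functorial. All categories have small hom-sets, and we assume the axiom of global choice.

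Section~\ref{rect-section} recalls when small presheaves form a model category and proves the rectification theorem. In Section~\ref{main-section} we define homotopy orbits and prove the main result. Section~\ref{appl-section} contains the characterization of orbit categories and ends with examples that compare our axioms with Q1--Q3.

\section{Rectified presheaf categories}\label{rect-section}

Let \cat S be the category of simplicial sets and let \cat K be a simplicial category. We write $R_Z=\hom(-,Z)$ and $R^Z=\hom(Z,-)$. A simplicial functor with values in \cat S is \emph{small} if it is a left Kan extension from a small full subcategory. Small functors are closed under small weighted colimits, which are computed levelwise, \cite[5.34]{Kelly}. The small presheaves form the category \pre K, and a small covariant functor $T\colon\cat K\to\cat S$ will be called a \emph{weight}. If $F\colon\cat K\to\cat E$ is a simplicial functor to a complete simplicial category, the weighted limit $\{T,F\}$ is defined by
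\[
\hom(e,\{T,F\})\cong\hom(T,R^eF),\qquad\text{where } R^eF=\hom(e,F-).
\]
In particular $\{R^Z,F\}=FZ$.

\begin{definition}[cf.\ \cite{Freyd}]
A presheaf of sets is \emph{petty} if it has a set of elements, called \emph{generators}, such that every element is a restriction of a generator. For a weight $T$, put $T^\vee(Z)=\hom(T,R^Z)$. We call \cat K \emph{approximately complete} if, for every weight $T$, the presheaf of vertices $(T^\vee)_0$ is petty on the underlying category of \cat K.
\end{definition}

The vertices of a small presheaf $A$ form a petty presheaf, since $A$ is a levelwise quotient of a small sum of presheaves $R_W\times A(W)$.

The next two statements are not new in substance; see \cite{Freyd, DL, CD, CL}. We prove them in the form we need. A \emph{relative cell complex} of presheaves is built from the maps $R_W\times\partial\Delta^n\to R_W\times\Delta^n$.

\begin{lemma}\label{soa}
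Let $A\to P$ be a map of simplicial presheaves on \cat K, with $A$ small and $P$ arbitrary. Suppose that $(B^{\partial\Delta^n}\times_{P^{\partial\Delta^n}}P^{\Delta^n})_0$ is petty for every $n$ and every map $B\to P$ with $B$ small. Then $A\to P$ factors as a relative cell complex $A\to B$, with $B$ small, followed by a levelwise trivial fibration. The same holds with horns in place of boundaries and fibrations in place of trivial fibrations.
\end{lemma}

\begin{proof}
The presheaf in the statement assigns to $Z$ the set of lifting problems of $\partial\Delta^n\to\Delta^n$ against $B(Z)\to P(Z)$. Put $B_0=A$, and form $B_{k+1}\to P$ by attaching to $B_k$ one cell for each generating lifting problem, for all $n$. Let $B=\colim_k B_k$. Since $\partial\Delta^n$ is finite, any lifting problem for $B(Z)\to P(Z)$ comes from some $B_k$. There it is a restriction of a generator, so it is solved in $B_{k+1}$. The argument for horns is identical.
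\end{proof}

\begin{proposition}\label{complete}
The category \pre K is complete if and only if \cat K is approximately complete. In that case it is a simplicial model category with levelwise weak equivalences and fibrations, and its cofibrations are the retracts of relative cell complexes.
\end{proposition}

\begin{proof}
Limits in \pre K are levelwise whenever they exist, and \pre K is complete if and only if all small weighted limits of representables are small, \cite[Theorem~3.8]{DL}. These limits are the presheaves $T^\vee$. So completeness implies approximate completeness.

Conversely, let \cat K be approximately complete. Then $(T^\vee)_n=((T\times\Delta^n)^\vee)_0$ is petty for each $n$, and a choice of generators gives a levelwise surjection
\[
p\colon A=\coprod_s R_{W_s}\times\Delta^{n_s}\longrightarrow T^\vee .
\]
A $k$-simplex of $A(Z)$ consists of an index $s$, an operator $\sigma\colon[k]\to[n_s]$ and a map $f\colon R^{W_s}\times\Delta^k\to R^Z$. The pair $(s,\sigma)$ determines a map $T\times\Delta^k\to R^{W_s}\times\Delta^k$ over $\Delta^k$, and $p(s,\sigma,f)$ is the composite of this map with $f$. Hence $(A\times_{T^\vee}A)_k$ is the disjoint union, over all $(s,\sigma,s',\sigma')$, of the presheaves $(T'^{\,\vee})_0$, where $T'$ is the pushout of
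\[
R^{W_s}\times\Delta^k\longleftarrow T\times\Delta^k\longrightarrow R^{W_{s'}}\times\Delta^k .
\]
So it is petty for each $k$, and $A\times_{T^\vee}A$ receives a levelwise surjection from a small presheaf $A'$. Thus $T^\vee$ is the coequalizer of $A'\rightrightarrows A$ and is small.

When \pre K is complete, Lemma~\ref{soa} applies to every map of small presheaves and gives both factorizations. Maps built from horns are levelwise weak equivalences. The remaining lifting axiom and the description of the cofibrations follow by the retract argument. Axiom SM7, in its cotensor form, holds levelwise.
\end{proof}

This is the \emph{projective} model structure. We now describe a way of producing approximately complete categories.

\begin{definition}\label{data}
Let \cat E be a complete simplicial category. A \emph{class of fibrations} in \cat E is a class of maps that contains the isomorphisms and is closed under composition, base change, limits of transfinite towers, retracts, and pullback cotensors with the maps $\partial\Delta^n\to\Delta^n$. An object $Y$ is \emph{fibrant} if $Y\to\ast$ is a fibration.

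A full subcategory \cat O of fibrant objects is \emph{admissible} if for every fibrant $Y$ there is a set $\cat W_Y$ of fibrations $w\to Y$, with $w\in\cat O$, such that every map from an object of \cat O to $Y$ factors through a member of $\cat W_Y$.
\end{definition}

Nothing is required of the objects that are not fibrant, although strict limits of objects of \cat O are usually of this kind.

\begin{theorem}\label{rect}
Let $\cat O\subset\cat E$ be admissible. There exist a simplicial category \cat K and a simplicial functor $F\colon\cat K\to\cat O$ with the following properties.
\begin{enumerate}
\item[(R1)] $F$ is surjective on objects and induces trivial Kan fibrations on function complexes.
\item[(R2)] For every weight $T$ on \cat K and every fibration $Y\to\{T,F\}$, the presheaf
\[
Z\longmapsto\bigl(\hom(T,R^Z)\times_{\hom(FZ,\{T,F\})}\hom(FZ,Y)\bigr)_0
\]
is petty.
\end{enumerate}
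In particular, taking $Y=\{T,F\}$, the category \cat K is approximately complete.
\end{theorem}

The idea is to make every $R^Z$ cofibrant, in a suitable sense, on each of a cofinal family of small subcategories. A strict cone $T\to R^Z$ then factors through a cofibrant weight of bounded size, and the limit with such a weight is fibrant. New objects are added by Artin gluing, and each carries a boundary that behaves like a matching object in an inverse diagram, cf.\ \cite{Shulman}.

\begin{proof}
\emph{Step 1: the inductive conditions.} We construct \cat K, together with $F$, as the union of a chain of small full subcategories $\cat K_\alpha$ indexed by the ordinals. We take $\cat K_0$ empty and form unions at limit ordinals. Each object $W$ is adjoined at a successor stage $\gamma+1$, together with a functor $T_W\colon\cat K_\gamma\to\cat S$ and a map $T_W\to R^W|_{\cat K_\gamma}$. For $\alpha>\gamma$ let
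\[
j_W\colon\partial W\longrightarrow R^W
\]
be the adjoint map in $\cat S^{\cat K_\alpha}$, where $\partial W$ is the left Kan extension of $T_W$. Between two stages containing $W$, both left Kan extension and restriction take $j_W$ to $j_W$, so we omit $\alpha$ from the notation.

Let $I_\alpha$ be the set of pushout products of the maps $j_W$, $W\in\cat K_\alpha$, with the maps $\partial\Delta^n\to\Delta^n$, $n\ge0$. An \emph{$\alpha$-cofibration} is a retract of a relative $I_\alpha$-cell complex, and an \emph{$\alpha$-trivial fibration} is a map with the right lifting property for $I_\alpha$. These form a weak factorization system on $\cat S^{\cat K_\alpha}$. The $\alpha$-cofibrations are closed under pushout products with inclusions of simplicial sets, and left Kan extension takes them to $\beta$-cofibrations for $\beta\ge\alpha$.

We maintain three conditions, for all $Z,W\in\cat K_\alpha$.
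\begin{enumerate}
\item[(a)] $\partial W$ is $\alpha$-cofibrant, and $\{j_W,F\}\colon FW\to\{\partial W,F\}$ is a fibration.
\item[(b)] The map
\[
\theta_{Z,W}\colon\hom(Z,W)\longrightarrow\hom(\partial W,R^Z)\times_{\hom(FZ,\{\partial W,F\})}\hom(FZ,FW)
\]
is a trivial Kan fibration.
\item[(c)] For $\delta<\alpha$, the restriction of $j_W$ to $\cat K_\delta$ is a $\delta$-cofibration.
\end{enumerate}
By adjunction, (b) for a fixed $Z$ and all $W$ says that the map $\rho_Z\colon R^Z\to R^{FZ}F$ induced by $F$ is an $\alpha$-trivial fibration. By (c), restriction takes $\alpha$-cofibrations to $\delta$-cofibrations, since it preserves colimits and tensors.

We have $\{\partial W,F\}=\{T_W,F\}$ and $\hom(\partial W,R^Z)=\hom(T_W,R^Z|_{\cat K_\gamma})$. So once the conditions hold for given objects, they hold for these objects at every later stage. In particular there is nothing to check at limit ordinals.

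\emph{Step 2: the successor stage.} Let \cat G be the simplicial category of triples $(U,e,p)$, with $U\in\cat S^{\cat K_\alpha}$, $e\in\cat E$ and $p\colon U\to R^eF$, whose function complexes are
\[
\hom\bigl((U,e,p),(U',e',p')\bigr)=\hom(U',U)\times_{\hom(U',R^eF)}\hom(e,e').
\]
For $W\in\cat K_\alpha$, the Yoneda lemma gives
\begin{equation}\label{yoneda}
\hom\bigl((U,e,p),(R^W,FW,\rho_W)\bigr)\cong U(W).
\end{equation}
Hence $W\mapsto(R^W,FW,\rho_W)$ is a fully faithful functor $\cat K_\alpha\to\cat G$.

A \emph{problem} consists of an ordinal $\gamma$, a $\gamma$-cofibrant functor $T\colon\cat K_\gamma\to\cat S$, an object $w\in\cat O$, and a map $T\to R^wF$ whose adjoint $q\colon w\to\{T,F\}$ is a fibration. The problems with $\gamma\le\alpha$ and of set-theoretic rank less than $\alpha$ form a set. For each of them we adjoin an object $W$. Let $T_W$ be the left Kan extension of $T$ to $\cat K_\alpha$, and factor the resulting map $T_W\to R^wF$ as
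\[
T_W\longrightarrow U_W\xrightarrow{\ p_W\ }R^wF,
\]
an $\alpha$-cofibration followed by an $\alpha$-trivial fibration. Associate to $W$ the object $(U_W,w,p_W)$ of \cat G. Let $\cat K_{\alpha+1}$ consist of the old and the new objects, with the function complexes of \cat G. Extend $F$ by the projection $\cat G\to\cat E$, so that $FW=w$.

For any $Z\in\cat K_{\alpha+1}$ write $(U_Z,FZ,p_Z)$ for the associated object of \cat G. By \eqref{yoneda}, the restriction of $\rho_Z$ to $\cat K_\alpha$ is $p_Z\colon U_Z\to R^{FZ}F$. This is an $\alpha$-trivial fibration, by (b) if $Z$ is old and by construction if $Z$ is new. In particular $R^W|_{\cat K_\alpha}=U_W$ for a new $W$, and we take $T_W\to U_W$ as its structure map.

Let $W$ be new. Condition (a) holds because $T_W$ is $\alpha$-cofibrant and $\{j_W,F\}=q$. The restriction of $j_W$ to $\cat K_\alpha$ is the $\alpha$-cofibration $T_W\to U_W$, which gives (c). For every $Z\in\cat K_{\alpha+1}$, the map $\theta_{Z,W}$ is the base change of
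\[
\hom(U_W,U_Z)\longrightarrow\hom(T_W,U_Z)\times_{\hom(T_W,R^{FZ}F)}\hom(U_W,R^{FZ}F)
\]
along $\hom(FZ,FW)\to\hom(U_W,R^{FZ}F)$. The displayed map is a trivial Kan fibration, since $T_W\to U_W$ is an $\alpha$-cofibration and $p_Z$ is an $\alpha$-trivial fibration. Finally, if $W$ is old and $Z$ is new, (b) is the lifting property of $p_Z$ against the maps of $I_\alpha$ that come from $j_W$. This completes the construction. Every problem is treated at some stage.

\emph{Step 3: proof of} (R1). By (a), each $R^W$ with $W\in\cat K_\alpha$ is $\alpha$-cofibrant. Applying $\hom(R^W,-)$ to the $\alpha$-trivial fibration $\rho_Z$ shows that $\hom(Z,W)\to\hom(FZ,FW)$ is a trivial Kan fibration. Each $w\in\cat O$ is fibrant, so it defines a problem with $T=\emptyset$. Hence $F$ is surjective on objects.

\emph{Step 4: proof of} (R2). The weight $T$ is extended from some $\cat K_\alpha$. We identify functors on $\cat K_\alpha$ with their left Kan extensions to \cat K. We need three facts.

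First, $R^Z|_{\cat K_\alpha}$ is $\alpha$-cofibrant for \emph{every} $Z\in\cat K$. Indeed, $R^Z$ is $\beta$-cofibrant at a stage $\beta>\alpha$ containing $Z$, and (c) applies.

Second, $\{T',F\}$ is fibrant for every $\alpha$-cofibrant $T'$. This follows from (a) and the closure properties of fibrations, because $\{-,F\}$ turns colimits into limits and tensors into cotensors.

Third, there is a set $\Sigma$ of maps $s\colon T\to T'$, with $T'$ $\alpha$-cofibrant, through which every map from $T$ to an $\alpha$-cofibrant object factors (cf.\ \cite[Proposition~2.4]{Rosicky}). To see this, choose a regular cardinal $\lambda$ such that $\cat S^{\cat K_\alpha}$ is locally $\lambda$-presentable and such that $T$ and the domains and codomains of $I_\alpha$ are $\lambda$-presentable. The small object argument gives a functorial $\alpha$-cofibrant replacement $QU\to U$ that preserves $\lambda$-filtered colimits. If $U$ is $\alpha$-cofibrant, then $QU\to U$ has a section, and any composite $T\to U\to QU$ factors through $QV$ for some $\lambda$-presentable $V$. So we may take for $\Sigma$ all maps $T\to QV$, with $V$ running over representatives of the $\lambda$-presentable objects.

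For $s\colon T\to T'$ in $\Sigma$ put $Y_s=\{T',F\}\times_{\{T,F\}}Y$. The projection $Y_s\to\{T',F\}$ is a fibration, so $Y_s$ is fibrant. For each $w\to Y_s$ in $\cat W_{Y_s}$, the composite $w\to\{T',F\}$ is a fibration and defines a problem. Choose an object $W$ adjoined for it, so that $\partial W=T'$ and $FW=w$. The maps
\[
T\xrightarrow{\ s\ }T'\xrightarrow{\ j_W\ }R^W,\qquad w\longrightarrow Y_s\longrightarrow Y
\]
form an element over $W$ of the presheaf in (R2). These elements form a set, and we claim that they are generators.

Let $(t\colon T\to R^Z,\ y\colon FZ\to Y)$ be any element. By the first and third facts, $t=t's$ with $s\in\Sigma$ and $t'\colon T'\to R^Z$. The map $(\{t',F\},y)\colon FZ\to Y_s$ factors as a map $u\colon FZ\to w$ followed by a member of $\cat W_{Y_s}$. For the corresponding object $W$, the pair $(t',u)$ is a vertex of the target of $\theta_{Z,W}$. By (b) it lifts to a morphism $Z\to W$, and $(t,y)$ is the restriction of the chosen element along this morphism.
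\end{proof}

\section{Singular functors and glued model categories}\label{main-section}

In this section \cat M is an arbitrary simplicial model category. We state the axioms, compare \cat M with a rectified presheaf category, and prove the main result.

\subsection{Classes of homotopy orbits}
A class \cat O of cofibrant objects of \cat M is a \emph{class of homotopy orbits} if it satisfies the following axioms.

\subsection*{H1} For $O\in\cat O$, the functor $\hom(O,-)$ takes homotopy pushout squares of fibrant objects to homotopy pushout squares.

\subsection*{H2} If $O\in\cat O$, if $\{X_s\}$ is a possibly empty set of fibrant and cofibrant objects, and if $\coprod_sX_s\to X$ is a fibrant replacement, then $\coprod_s\hom(O,X_s)\to\hom(O,X)$ is a weak equivalence.

\subsection*{H3} A map $f$ between fibrant objects is a weak equivalence whenever $\hom(O,f)$ is one for all $O\in\cat O$.

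\subsection*{H4} For every $X\in\cat M$, the presheaf $O\mapsto[O,X]$ on the full subcategory of $\Ho\cat M$ spanned by \cat O is petty.

\medskip
Axioms H1--H3 are a version, for classes, of the definition of homotopy atoms in \cite{CW}. Axiom H4 is automatic for a set. We write \Obar{} for the full subcategory of the fibrant and cofibrant objects that are weakly equivalent to objects of \cat O. Each axiom holds for \cat O if and only if it holds for \Obar.

Call a class of cofibrant objects \emph{closed} if it is stable under weak equivalences between cofibrant objects, under small coproducts, and under pushouts of spans of its members in which one leg is a cofibration. We say that \cat O \emph{generates} \cat M if every closed class containing \cat O contains all cofibrant objects.

\begin{lemma}\label{generate}
If \cat K is approximately complete, then the representables generate \pre K and satisfy H1 and H2.
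\end{lemma}

\begin{proof}
The axioms hold because $\hom(R_Z,A)=A(Z)$ and homotopy colimits are levelwise. A closed class containing the representables contains each $R_Z\times\Delta^n$, and hence $R_Z\times L$ for every finite $L$, by induction on the cells of $L$. So it contains all stages $B_k$ of a cell complex built from $B_0=\emptyset$ as in Lemma~\ref{soa}. It then contains their telescope, which is the pushout of a span
\[
\coprod_kB_k\times\Delta^1\longleftarrow\coprod_kB_k\times\partial\Delta^1\longrightarrow\coprod_kB_k
\]
and is weakly equivalent to $\colim_kB_k$. Every cofibrant presheaf is weakly equivalent to such a colimit.
\end{proof}

\subsection{The glued model category}
Assume for the moment only that \cat O satisfies H4. Then \Obar{} is admissible for the fibrations of \cat M. Indeed, let $Y$ be fibrant, and choose maps $O_i\to Y$ representing the generators given by H4. Factor each as a trivial cofibration $O_i\to w_i$ followed by a fibration $w_i\to Y$, so that $w_i\in\Obar$. For $O\in\Obar$, every vertex of $\hom(O,Y)$ lies in a component that is hit by one of the Kan fibrations $\hom(O,w_i)\to\hom(O,Y)$. Hence the vertex lifts.

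Let $F\colon\cat K\to\Obar$ be given by Theorem~\ref{rect}. For $X\in\cat M$ let $\Sing X=\hom(F-,X)$, a presheaf on \cat K that we do not claim to be small. For $A\in\pre K$ let $|A|\in\cat M$ be the colimit of $F$ weighted by $A$. Maps $|A|\to X$ correspond to maps $A\to\Sing X$.

Let \cat N be the category of pairs $(A,X)$, with $A\in\pre K$ and $X\in\cat M$, equipped with a map $A\to\Sing X$. Its limits, colimits, tensors and cotensors exist and are computed componentwise. Call a morphism $(f,g)\colon(A,X)\to(A',X')$
\begin{itemize}
\item a \emph{weak equivalence} if $g$ is one;
\item a \emph{cofibration} if $f$ and $g$ are cofibrations;
\item a \emph{fibration} if $g$ is a fibration and $A\to A'\times_{\Sing X'}\Sing X$ is a levelwise trivial fibration.
\end{itemize}
Model structures on the comma category of a Quillen adjunction are familiar, see \cite{Bacard}. Here no adjunction between \pre K and \cat M is available, and (R2) takes its place.

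\begin{proposition}\label{glued}
These classes make \cat N a simplicial model category. The functors
\[
\pre K\xrightarrow{\ A\,\mapsto\,(A,|A|)\ }\cat N\xleftarrow{\ X\,\mapsto\,(\emptyset,X)\ }\cat M
\]
are left Quillen, and the second is a Quillen equivalence.
\end{proposition}

\begin{proof}
The retract and two-out-of-three axioms are clear. Consider a lifting problem of a cofibration $(A,X)\to(A',X')$ against a fibration $(B,Y)\to(B',Y')$, one of which is a weak equivalence. First find a lift $X'\to Y$ in \cat M. What remains is to lift $A\to A'$ against $B\to B'\times_{\Sing Y'}\Sing Y$. This is possible because relative cell complexes lift against levelwise trivial fibrations of arbitrary presheaves.

To factor $(A,X)\to(A',X')$, first factor $X\to X'$ in \cat M as a cofibration $X\to X''$ followed by a fibration $X''\to X'$, with the desired one trivial. It then suffices to apply Lemma~\ref{soa} to
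\[
A\longrightarrow P=A'\times_{\Sing X'}\Sing X''.
\]
We check its hypothesis. Let $B\to P$ be a map with $B$ small. Then
\[
B^{\partial\Delta^n}\times_{P^{\partial\Delta^n}}P^{\Delta^n}\cong C\times_{\Sing U}\Sing V,
\]
where
\[
C=B^{\partial\Delta^n}\times_{(A')^{\partial\Delta^n}}(A')^{\Delta^n},\quad
U=(X'')^{\partial\Delta^n}\times_{(X')^{\partial\Delta^n}}(X')^{\Delta^n},\quad
V=(X'')^{\Delta^n}.
\]
The presheaf $C$ is small because \pre K is complete, and $V\to U$ is a fibration. Choose generators $c_i\in C(Z_i)_0$ of $C_0$. Each determines a map $FZ_i\to U$, and hence a fibration $Y_i=FZ_i\times_UV\to FZ_i$. The presheaf $(C\times_{\Sing U}\Sing V)_0$ is the union of the images of the presheaves
\[
Z\longmapsto\bigl(\hom(Z,Z_i)\times_{\hom(FZ,FZ_i)}\hom(FZ,Y_i)\bigr)_0 .
\]
These are petty by (R2) with $T=R^{Z_i}$, so their union is petty. Thus \cat N is a model category. Axiom SM7, in its pushout product form, holds componentwise.

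The right adjoints of the two functors are the projections. The projection to \cat M preserves fibrations and creates weak equivalences, and the unit of this adjunction is an isomorphism. So it is a Quillen equivalence. If $(A,X)\to(A',X')$ is a (trivial) fibration, then $\Sing X\to\Sing X'$ is a levelwise (trivial) fibration, since each $FZ$ is cofibrant. Hence so is the composite $A\to A'\times_{\Sing X'}\Sing X\to A'$, and the projection to \pre K is right Quillen.
\end{proof}

In particular $A\mapsto|A|$ preserves colimits, cofibrations, and weak equivalences between cofibrant objects.

\begin{theorem}\label{main}
Let \cat M be a simplicial model category and let \cat O be a class of cofibrant objects. The following are equivalent.
\begin{enumerate}
\item \cat O is a class of homotopy orbits.
\item \cat O satisfies H1 and H2 and generates \cat M.
\item There are a simplicial category \cat K, with \pre K complete, and a chain of Quillen equivalences between \cat M and the projective model category \pre K, under which the objects of \cat O correspond to the representables up to weak equivalence.
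\end{enumerate}
When these conditions hold, \cat K can be chosen Dwyer--Kan equivalent to \Obar, and the chain can be chosen of the form $\pre K\to\cat N\leftarrow\cat M$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(3). Take \cat K, $F$ and \cat N as above. By (R1), $F$ is a Dwyer--Kan equivalence, and the maps $(\emptyset,FZ)\to(R_Z,FZ)$ are weak equivalences that match \Obar{} with the representables. It remains to show that $\pre K\to\cat N$ is a Quillen equivalence. For this we use the cellular induction of \cite{DK, CW}.

Call a cofibrant $A\in\pre K$ \emph{exact} if $A\to\Sing X$ is a levelwise weak equivalence for a weak equivalence $|A|\to X$ with $X$ fibrant. The choice of $X$ does not matter, since every such map factors through a fixed trivial cofibration with fibrant target. Representables are exact by (R1), as $|R_Z|=FZ$ is fibrant. We check that the exact objects form a closed class.

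Stability under weak equivalences holds because $|-|$ preserves weak equivalences between cofibrant objects. Let $A_s$ be exact, and choose trivial cofibrations $|A_s|\to X_s$ and $\coprod_sX_s\to X$ with fibrant targets. Then $|\coprod_sA_s|\to X$ is a weak equivalence, and by H2 so is the composite
\[
\coprod_sA_s\longrightarrow\coprod_s\Sing X_s\longrightarrow\Sing X .
\]
Finally, let $A_\bullet$ be the pushout square of a span of exact objects with one leg a cofibration. Then $|A_\bullet|$ is a homotopy pushout. Choose an objectwise weak equivalence from it to a square $X_\bullet$ of fibrant objects. Both $A_\bullet$ and, by H1, $\Sing X_\bullet$ are levelwise homotopy pushouts. The map between them is a weak equivalence at three corners, and therefore at the fourth.

By Lemma~\ref{generate}, every cofibrant $A$ is exact. Now let $(B,Y)\in\cat N$ be fibrant, so that $Y$ is fibrant and $B\to\Sing Y$ is a levelwise trivial fibration. Given $A\to B$, factor the adjoint map $|A|\to Y$ as a trivial cofibration $|A|\to X$ followed by a fibration $X\to Y$. In the commutative square
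\[
\begin{array}{ccc}
A&\longrightarrow&B\\
\downarrow&&\downarrow\\
\Sing X&\longrightarrow&\Sing Y
\end{array}
\]
the vertical maps are weak equivalences. By H3 and the surjectivity of $F$, the bottom map is a weak equivalence if and only if $X\to Y$ is. So $A\to B$ is a weak equivalence if and only if $(A,|A|)\to(B,Y)$ is, as required.

(3)$\Rightarrow$(2). Condition (2) refers only to mapping spaces, pushouts and coproducts in the underlying $\infty$-category, \cite[4.2.4.1]{Lurie}. Quillen equivalences induce equivalences of underlying $\infty$-categories, with or without functorial factorizations, \cite{MG}. So (2) follows from Lemma~\ref{generate}.

(2)$\Rightarrow$(1). Let $f$ be a map of fibrant objects with $\hom(O,f)$ a weak equivalence for all $O\in\cat O$. The cofibrant $X$ for which $\hom(X,f)$ is a weak equivalence form a closed class. So this class contains all cofibrant objects, and $f$ is invertible in $\Ho\cat M$. This proves H3.

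By H2, every map in $\Ho\cat M$ from an object of \cat O to a coproduct factors through a summand. By H1, every such map to a homotopy pushout factors through one of the two objects being glued. Hence the cofibrant $X$ for which $[-,X]$ is petty on \cat O form a closed class. This class contains \cat O, which proves H4.
\end{proof}

\section{Application and examples}\label{appl-section}

Theorem~\ref{main} starts from a model category. One may instead start from a large simplicial category and ask whether it is the orbit category of any model category. The strict criterion of Proposition~\ref{complete} does not settle this, since it is not invariant under Dwyer--Kan equivalence.

\subsection{Application}
Let \cat B be a simplicial category whose function complexes are Kan. We say that \cat B has \emph{approximate homotopy limits} if, for every small full subcategory \cat C and every projectively cofibrant $T\colon\cat C\to\cat S$, the presheaf
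\[
b\longmapsto\pi_0\hom(T,R^b|_{\cat C})
\]
on $\pi_0\cat B$ is petty. The function complex here is the mapping space in the $\infty$-category of space-valued functors on \cat C, and every such functor is represented by a cofibrant $T$, \cite[4.2.4.4]{Lurie}. So the condition is invariant under Dwyer--Kan equivalence.

\begin{theorem}\label{realization}
For a simplicial category \cat B with Kan function complexes, the following are equivalent.
\begin{enumerate}
\item \cat B has approximate homotopy limits.
\item \cat B is connected by Dwyer--Kan equivalences to a simplicial category \cat K such that \pre K is complete, and hence a model category.
\item \cat B is connected by Dwyer--Kan equivalences to \Obar, for a class \cat O of homotopy orbits in some simplicial model category.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Let \cat E be the opposite of the category of weights on \cat B. It is complete, and $b\mapsto R^b$ embeds \cat B in it fully faithfully. Call a map of weights a \emph{cofibration} if it is the left Kan extension of a projective cofibration from a small full subcategory. Any small diagram of weights is extended from a single small full subcategory, and Kan extension between such subcategories preserves projective cofibrations. Hence the opposites of the cofibrations form a class of fibrations in \cat E.

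Let $\cat O\subset\cat E$ consist of the cofibrant weights that are isomorphic in $\pi_0\cat E$ to some $R^b$. Then $\cat B\to\cat O$ is a Dwyer--Kan equivalence. By Theorem~\ref{rect} and Proposition~\ref{complete}, it suffices to show that \cat O is admissible. We argue in the category of weights.

Let $Y$ be a cofibrant weight. By (1) there is a set of maps $y_i\colon Y\to R^{b_i}$ such that every map $g\colon Y\to G$ with $G\in\cat O$ lies in the same component of $\hom(Y,G)$ as a composite $uy_i$, for some $u\colon R^{b_i}\to G$. For each finite zigzag $J$ of edges, with distinct endpoints $0$ and $1$, form the mapping cylinder
\[
w_{i,J}=(Y\times J)\amalg_{Y\times\{1\}}R^{b_i}.
\]
The inclusion $Y\times\{0\}\to w_{i,J}$ is a cofibration. Collapsing the edges of $J$ one at a time shows that $w_{i,J}$ is isomorphic to $R^{b_i}$ in $\pi_0\cat E$, so $w_{i,J}\in\cat O$. A zigzag of edges from $g$ to $uy_i$ gives, together with $u$, an extension of $g$ over some $w_{i,J}$. So these cofibrations form the required set $\cat W_Y$.

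(2)$\Rightarrow$(3). By Theorem~\ref{main}, the representables form a class \cat O of homotopy orbits in \pre K. Choose trivial cofibrations $R_Z\to\widehat R_Z$ with fibrant targets. Let $\cat K'$ have the same objects as \cat K and the function complexes
\[
\hom(R_Z,R_W)\times_{\hom(R_Z,\widehat R_W)}\hom(\widehat R_Z,\widehat R_W).
\]
In this pullback the first map is a weak equivalence, by the Yoneda lemma, and the second is a trivial fibration. Hence both projections $\cat K\leftarrow\cat K'\to\Obar$ are Dwyer--Kan equivalences.

(3)$\Rightarrow$(1). We may assume $\cat B=\Obar\subset\cat M$. Let $\iota\colon\cat C\to\cat M$ be the inclusion. Since $T$ is cofibrant, $\{T,\iota\}$ is fibrant, and so $\pi_0\hom(T,R^b|_{\cat C})=[b,\{T,\iota\}]$. This presheaf is petty by H4.
\end{proof}

\begin{corollary}
Let \cat M be any simplicial model category and let $\cat M_{cf}$ be its subcategory of fibrant and cofibrant objects. Each of $\cat M_{cf}$ and $\cat M_{cf}^{\op}$ is Dwyer--Kan equivalent to a category whose small presheaves carry the projective model structure.
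\end{corollary}

\begin{proof}
For $\cat B=\cat M_{cf}$, the presheaf $[-,\{T,\iota\}]$ is represented in $\pi_0\cat B$ by a cofibrant replacement of $\{T,\iota\}$, so it is petty. The second case is the first one applied to $\cat M^{\op}$.
\end{proof}

\subsection{Examples}
We first check that the model categories of \cite{Chorny, CL} satisfy our axioms.

\begin{example}
Let \cat O satisfy Q1--Q3 of \cite[3.1]{Chorny}, and give \cat M the \cat O-model structure. We read Q2 as including the empty sequence, so that $\hom(O,\emptyset)=\emptyset$. The orbits are cofibrant and $\hom(O,-)$ preserves all weak equivalences. Axiom H3 holds by definition, and H4 follows from local smallness. By Q1, Q2 and induction on cells, $\hom(O,-)$ takes pushouts along relative cell complexes to homotopy pushouts, which gives H1. A coproduct of cell complexes is a transfinite composite of such pushouts, so Q2 also gives H2.
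\end{example}

The next example shows that our axioms are strictly weaker, even among model structures created by orbits, and that \cat K cannot in general be taken equal to \Obar. It uses the shift graphs of P.~Erd\H{o}s and A.~Hajnal, \cite{EH}.

\begin{example}\label{Kan}
Let $\cat O\subset\cat S$ be a full subcategory of Kan complexes that contains all the contractible ones. We claim that \cat O is not locally small in \cat S and that \pre O is not complete.

Let $X_n$ be the set of all ways to mark some of the triples $i<j<k$ in $[n]$ so that, for no $i<j<k<l$, the triples $ijk$, $ijl$, $ikl$ are all marked. In the pullback along a simplicial operator, a triple is marked if it maps injectively onto a marked triple. This defines a simplicial set $X$. A map $L\to X$ is a marking of some nondegenerate $2$-simplices of $L$ such that no $3$-simplex has the faces $d_1,d_2,d_3$ all marked.

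Let $\kappa$ be an infinite cardinal and $\lambda=(2^\kappa)^+$. Consider the directed graph whose vertices are the pairs $\alpha<\beta<\lambda$ and whose arrows are $(\alpha,\beta)\to(\beta,\gamma)$. Its cone has an apex $\ast$, an edge $e_v\colon\ast\to v$ for each vertex $v$, and a $2$-simplex $t_{vw}$ with vertices $(\ast,v,w)$ for each arrow $v\to w$. Embed the cone in a contractible Kan complex $L$ and mark exactly the simplices $t_{vw}$. The graph has no arrows $u\to v\to w$ with $u\to w$, so this marking defines a map $L\to X$.

Suppose that this map factors through a Kan complex $L'$ with at most $\kappa$ edges. Colour each vertex $v$ by the image $c(v)$ of $e_v$ in $L'$. Since $\lambda>2^\kappa$, there are $\alpha<\beta$ with
\[
\{c(\alpha,\gamma)\mid\gamma>\alpha\}=\{c(\beta,\gamma)\mid\gamma>\beta\}.
\]
Then $c(\alpha,\beta)=c(\beta,\gamma)$ for some $\gamma$, so some arrow $v\to w$ has ends of the same colour. The image $t$ of $t_{vw}$ in $L'$ is marked and satisfies $d_1t=d_2t$. Hence $(t,t,t)$ is a horn $\Lambda^3_0\to L'$, and a filler has the faces $d_1,d_2,d_3$ all marked. This is a contradiction. As $\kappa$ was arbitrary, $\hom(-,X)_0$ is not petty on \cat O. So \cat O is not locally small, and $\hom(-,X)$ is not a small presheaf on \cat O.

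Now embed $X$ in a contractible Kan complex $X'$, and embed $X'\amalg_XX'$ in a contractible Kan complex $X''$. Then $\hom(-,X)$ is the levelwise equalizer of two maps $R_{X'}\rightrightarrows R_{X''}$. Thus \pre O lacks equalizers, and the claim is proved.

If \cat O consists of the contractible Kan complexes, then each $\hom(O,-)$ is naturally weakly equivalent to the identity. So the \cat O-model structure is the standard one, Q1 and Q2 hold, and $\cat O=\Obar$ is a class of homotopy orbits, while Q3 fails. If \cat O consists of all Kan complexes, then it has homotopy limits. It therefore satisfies the conditions of Theorem~\ref{realization}, although \pre O is not a model category.
\end{example}

Finally, H4 does not follow from the other axioms.

\begin{example}
Let \cat K be the ordered class of the ordinals with a largest element $\infty$ added. It is complete, so \pre K is a model category. The class of the presheaves $R_\alpha$ with $\alpha<\infty$ satisfies H1 and H2. For each small presheaf $A$, the map $A(\infty)\to A(\alpha)$ is an isomorphism for all large enough $\alpha$, since this holds for representables and is preserved by small colimits. So H3 holds as well. But $R_\alpha\to R_\infty$ factors through $R_\beta$ in the homotopy category only when $\alpha\le\beta$, so H4 fails.
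\end{example}

\end{document}
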